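\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb R}P}

\begin{document}

\title[Reducible surgeries on hyperbolic knots]{
Reducible Dehn surgeries on hyperbolic knots\\
in lens spaces and small Seifert fibered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The cabling conjecture of F. Gonz\'alez-Acu\~na and H. Short \cite{GS}
predicts that a hyperbolic knot in $S^3$ has no reducible surgery.
The same statement is false in lens spaces.
S. Boyer and X. Zhang \cite[Example 7.8]{BZ} found a hyperbolic knot in
$L(6,1)$ with a surgery to $L(2,1)\#L(3,1)$.
It is the one hyperbolic knot in the classification of reducible surgeries
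on $2$-bridge links by H. Goda, C. Hayashi and H.-J. Song
\cite[Theorem 1.2 and Remark 1.5]{GHS}.
More examples are in \cite{EW} and \cite{K}.
K. Baker unified all of them and proved the next theorem.

\begin{theorem}\label{thm:Baker}
{\rm (\cite{Ba3})}
For $|r|,|s|\ge 2$, infinitely many lens spaces contain a hyperbolic knot
with a surgery to $L(r,1)\#L(s,1)$.
\end{theorem}

He conjectured that his construction gives every non-prime surgery on a
hyperbolic knot in a lens space.
F. Gainullin \cite{Gn} established one exception,
a surgery from $L(15,4)$ to $L(5,3)\#L(3,2)$,
and reports that Baker has unpublished exceptions as well.
In every published example known to us, the result of the surgery is a
connected sum of two lens spaces.

We show that a summand can also be a Seifert fibered space with three
exceptional fibers, or a toroidal manifold, and that this happens for
infinitely many hyperbolic knots in a single lens space.
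We also show that a surgery on a hyperbolic knot in a small Seifert fibered
space can have three summands.
The cabling conjecture for $S^3$ itself is not settled here.

We do not count $S^3$ and $S^1\times S^2$ as lens spaces.
Homeomorphisms may reverse orientation, and $Y_1\#Y_2$ means the connected
sum for some choice of orientations.
The {\it dual knot} of a surgery is the core of the filled solid torus.
For non-zero integers $x$ and $y$, set
$$L_{x,y}=L(2p,\,p+2x),\qquad p=|4xy-1|.$$
For example, $L_{1,1}\cong L(6,1)$, $L_{1,-1}\cong L(10,3)$ and
$L_{2,2}\cong L(30,11)$.
In Section \ref{sec:lens} we define a knot $K_{m,n}\subset L_{x,y}$
for each pair of coprime integers $m,n$.

\begin{theorem}\label{thm:main}
An integral surgery on $K_{m,n}\subset L_{x,y}$ yields $\RP^3\#Y$.
In each of the following cases $K_{m,n}$ is hyperbolic,
and $Y$ is irreducible and as described.
\begin{enumerate}
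\item
$|x|,|y|,|m|,|n|\ge 2$.
Then $Y$ is toroidal.
It is the union of two Seifert fibered spaces over the disc,
with exceptional fibers of indices $|x|,|n|$ and $|y|,|m|$.
\item
$|x|=1$ and $|y|,|m|,|m-xn|\ge 2$.
Then $Y$ is Seifert fibered over $S^2$ with three exceptional fibers,
of indices $|y|,|m|,|m-xn|$.
\item
$|x|=|y|=1$ and $|xm^2-mn+yn^2|\ge 2$.
Then $Y$ is a lens space of order $|xm^2-mn+yn^2|$.
\end{enumerate}
Every $L_{x,y}$ contains infinitely many hyperbolic knots with non-prime
surgeries.
In each of $L(6,1)$ and $L(10,3)$ their volumes are unbounded.
\end{theorem}

This family has an intrinsic characterization.

\begin{theorem}\label{thm:plane}
Let $K$ be a hyperbolic knot in a lens space $L$.
Some non-trivial surgery on $K$ contains a projective plane meeting the dual
knot transversely in at most two points
if and only if $(L,K)\cong(L_{x,y},K_{m,n})$ for some $x,y,m,n$.
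\end{theorem}

There are also many new connected sums of two lens spaces.
Let $\Phi_3(q)=q^2+q+1$, $\Phi_4(q)=q^2+1$ and $\Phi_6(q)=q^2-q+1$.

\begin{theorem}\label{thm:sum}
Let $e\in\{3,4,6\}$, $p\ge 2$ and $\Phi_e(q)\equiv 0\pmod p$.
\begin{enumerate}
\item
For every integer $k\ne 0$, the manifold $L(|ek+1|,k)\#L(p,q)$ is obtained
by surgery on a hyperbolic knot in a lens space of order $\Phi_e(1)|ek+1|$,
which depends only on $e$ and $k$.
\item
$L(e,1)\#L(p,q)$ is obtained by a non-trivial surgery on a hyperbolic knot in
a connected sum of two lens spaces, which depends only on $e$.
\item
A hyperbolic knot in $L(10,3)$ has a surgery to $L(10,3)\#L(5,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\noindent
\begin{enumerate}
\item
Taking $e=p=3$ in Theorem \ref{thm:sum} (1), we get the summands of Boyer and
Zhang for $k=-1$ and those of Gainullin for $k=-2$.
In general neither summand has the form $L(r,1)$, as in $L(13,2)\#L(7,3)$.
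\item
M. Mauricio conjectured that no surgery on a knot with irreducible exterior
in a lens space $L\ne\RP^3$ yields $L\#L(t,1)$; see \cite[Section 1]{Ba3}.
Theorem \ref{thm:sum} (3) disproves this.
Orientations play no role, because $L(10,3)$ is amphicheiral.
\item
Infinite families of hyperbolic manifolds with two reducible fillings were
found earlier in \cite{EW} and \cite{HM}.
\end{enumerate}
\end{remark}

We turn to the number of summands.
Let $W$ be Seifert fibered over $S^2$ with $n\ge 3$ exceptional fibers.
J. Caudell \cite[Conjecture 5]{C} conjectured that a knot in $W$ with a
surgery to a connected sum of $n$ or more lens spaces is a regular fiber of
some Seifert fibration, and proved this for the Poincar\'e sphere.
He also records a conjecture of Baker:
if a one-cusped hyperbolic manifold has a non-prime filling and another
exceptional filling, then the former has only two summands.
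The next theorem disproves both conjectures.

\begin{theorem}\label{thm:three}
Let $k\ge 2$ and $j\ge 1$.
There is an atoroidal Seifert fibered space over $S^2$, with three
exceptional fibers of indices $2k+1$, $2k+1$, $2j+1$,
which contains a hyperbolic knot with an integral surgery to
$\RP^3\#\RP^3\#L$, where $L$ is a lens space of order $2j+1$.
\end{theorem}

All our knots lie on a once-punctured torus in the exterior of an auxiliary
knot.
Surgery along such curves goes back to J. Berge \cite{Be},
and it is also the source of Theorem \ref{thm:Baker}.
There the torus is a Seifert surface.
Here its boundary goes $d\ge 2$ times along the auxiliary knot,
and this creates a lens space summand of order $d$.
Hyperbolicity is then read off from the homotopy class of the dual knot.

Section \ref{sec:known} collects the results we quote.
Section \ref{sec:surgery} describes the surgery,
and Section \ref{sec:hyp} gives a criterion for hyperbolicity.
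In Sections \ref{sec:lens} and \ref{sec:data} we construct $K_{m,n}$ and
determine $Y$.
Theorems \ref{thm:main}, \ref{thm:plane} and \ref{thm:sum} are proved in
Sections \ref{sec:main}, \ref{sec:plane} and \ref{sec:sum}.
Section \ref{sec:three} and Appendix A contain the proof of Theorem
\ref{thm:three}.

\section{A summary of known results}\label{sec:known}

We use the geometrization theorem freely.
A sphere is {\it essential} if it does not bound a ball.
The Dehn filling of $X$ along a slope $\beta$ is written $X(\beta)$,
and $\Delta$ denotes the distance between slopes.

\vspace{2mm}
{\bf Manifolds with compressible boundary}.

A knot is a {\it cable} if it lies on the boundary of a solid torus and goes
$l\ge 2$ times along it.
The slope given by this boundary is the {\it cabling slope}.
After surgery along it, a sphere meeting the dual knot twice bounds a
punctured lens space of order $l$.

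\begin{theorem}\label{thm:Sch}
{\rm (Scharlemann \cite{S})}
Let $U$ be a compact orientable $3$-manifold bounded by a compressible torus,
and $K\subset U$ a knot whose exterior is irreducible and has incompressible
boundary.
If a non-trivial surgery on $K$ is reducible, then $K$ is a cable and the
slope is the cabling slope.
\end{theorem}

\begin{theorem}\label{thm:Gabai}
{\rm (Gabai \cite{Ga})}
Let $K$ be a knot with irreducible exterior in a solid torus.
If a non-trivial surgery on $K$ yields a solid torus, then $K$ is a closed
braid.
In particular, it is a core if its winding number is $1$.
\end{theorem}

{\bf One-sided surfaces}.

A one-sided surface is {\it incompressible} if no essential simple closed
curve on it bounds a disc whose interior misses the surface.

\begin{theorem}\label{thm:Rub}
{\rm (Bredon and Wood \cite{BW}, Rubinstein \cite{R})}
A lens space of even order contains a closed incompressible one-sided surface,
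which is unique up to isotopy.
If this surface has $g$ crosscaps, then there are slopes $s_0,\dots,s_g$ on
the Heegaard torus such that $\Delta(s_{i-1},s_i)=2$ for each $i$,
and $s_0$, $s_g$ are the meridians of the two solid tori.
\end{theorem}

Let $N_3$ be the closed surface with three crosscaps.
Up to isotopy, $N_3$ has exactly one simple closed curve with orientable
complement (see \cite{GM}).
It is one-sided, and its exterior in $N_3$ is a once-punctured torus.

\vspace{2mm}
{\bf Free products}.

The {\it length} of an element of $A*B$ will mean the number of syllables in
a cyclically reduced conjugate.

\begin{lemma}\label{lem:free}
Let $A$ and $B$ be non-trivial, finitely generated, freely indecomposable
groups, neither of them infinite cyclic.
Then all decompositions of $A*B$ into two non-trivial free factors define the
same length.
\end{lemma}

\begin{proof}
By Kurosh's theorem the factors are conjugates of $A$ and $B$.
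After a conjugation they are $A$ and $gBg^{-1}$,
where either $g=1$, or $g$ is a reduced word starting in $B$ and ending in $A$.
In the second case, alternating products of non-trivial elements of $A$ and
$gBg^{-1}$ are reduced as written, so none lies in $B$.
Hence $g=1$.
\end{proof}

\section{Surgery on a curve in a once-punctured torus}\label{sec:surgery}

Let $X$ be a compact connected orientable $3$-manifold bounded by a torus,
and $F\subset X$ a properly embedded once-punctured torus whose boundary is an
essential curve of slope $\alpha$.
Let $K$ be a non-separating simple closed curve in $F$.
Let $\beta$ be a slope with $d=\Delta(\alpha,\beta)\ge 1$,
and regard $K$ as a knot in $W=X(\beta)$.
We write $W^*$ for the result of the integral surgery on $K$ along the slope
given by $F$, and $K^*$ for the dual knot.

Cut $X$ along $F$.
We obtain a connected manifold $V$ whose boundary consists of an annulus and
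two copies $F_\pm$ of $F$.
Attach $2$-handles to $V$ along the copies $K_\pm\subset F_\pm$ of $K$.
The result $Y^\circ$ is bounded by a sphere.
Let $Y$ be the closed manifold obtained by capping it off.
We use this sphere as the base point of $\pi_1(Y)$.

Take a loop $u$ in $F$, based on $\partial F$, with $u\cdot K=1$.
Its copies in $F_\pm$ define elements $u_\pm\in\pi_1(Y)$.
These do not depend on the choice of $u$,
since killing $K$ makes $\pi_1(F)$ infinite cyclic.

There is a second description of $Y$.
Attaching a $2$-handle to $V$ along the annulus gives a manifold bounded by
two tori.
Its filling along $K_+$ and $K_-$ is $Y$,
and $u_\pm$ are freely homotopic to the cores of the two solid tori.

\begin{lemma}\label{lem:surgery}
Let $\Lambda$ be the union of two solid tori with meridians $\alpha$ and
$\beta$.
Then $W^*\cong\Lambda\#Y$.
In $\pi_1(W^*)=\langle t\mid t^d\rangle*\pi_1(Y)$, the dual knot represents
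the conjugacy class of
$$w=t\,u_+\,t^{-1}\,u_-^{-1}.$$
\end{lemma}

\begin{proof}
Perform the surgery in $X$.
The two circles of $F\cap\partial N(K)$ bound meridian discs of the filled
solid torus.
These discs cap off the pair of pants $F-{\rm int}\,N(K)$ to a disc $D$ with
boundary $\alpha$.
They also divide the solid torus into two $2$-handles, one on each side of $D$.
So cutting along $D$ gives $Y^\circ$.
The surgered manifold is therefore the connected sum of $Y$ and a solid torus
with meridian $\alpha$.
Let $t$ be the class of the core of this solid torus.
Filling along $\beta$ gives $\Lambda\#Y$ and the relation $t^d=1$.

As the surgery is integral, $K^*$ is isotopic to a meridian of $K$.
Choose $u$ to cross $K$ once.
Each of $u_+$ and $u_-$ then runs along one half of this meridian,
and otherwise stays in a copy of $D$.
The meridian consists of the first half and the inverse of the second,
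and it passes through $D$ once in each direction.
This gives the word $w$, for a suitable orientation of $t$.
\end{proof}

\section{Hyperbolicity}\label{sec:hyp}

\begin{lemma}\label{lem:hyp}
Let $W$ be a closed orientable $3$-manifold with finite first homology and no
incompressible torus.
Suppose that a non-trivial surgery on a knot $K\subset W$ yields a non-prime
manifold $W^*\not\cong\RP^3\#\RP^3$, and that the dual knot $K^*$ satisfies the
following conditions.
\begin{enumerate}
\item[(i)]
$K^*$ is neither trivial nor a proper power in $\pi_1(W^*)$.
\item[(ii)]
No essential sphere meets $K^*$ transversely in at most two points.
\end{enumerate}
Then $K$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $M$ be the exterior of $K$.
A sphere in $M$ bounds a ball in $W^*$ by (ii),
and this ball misses $K^*$ by (i).
So $M$ is irreducible.

Suppose that $M$ is Seifert fibered.
The only non-prime closed orientable Seifert fibered space is $\RP^3\#\RP^3$,
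so the surgery slope is the fiber.
Then $W^*$ is decomposed by spheres which are vertical annuli capped off with
two meridian discs \cite{He}.
This contradicts (ii).
In particular $M$ is not a solid torus, and $\partial M$ is incompressible.

Let $T$ be an incompressible torus in $M$.
It is separating because $H_1(W)$ is finite.
Write $M=M_0\cup_T M_1$ with $\partial M\subset M_0$.
Both pieces are irreducible and have incompressible boundary.
Let $U\subset W$ and $U^*\subset W^*$ be the two fillings of $M_0$.
Since $T$ compresses in $W$, it compresses in $U$.

If $U^*$ were reducible, then by Theorem \ref{thm:Sch} a sphere meeting $K^*$
twice would bound a punctured lens space.
This sphere would be essential because $W^*$ is not prime, contrary to (ii).
So $U^*$ is irreducible.
Since $W^*=U^*\cup_T M_1$ is reducible, $T$ compresses in $U^*$,
and $U^*$ is a solid torus.

By (i), the winding number of $K^*$ in $U^*$ is $1$.
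Hence $K^*$ is not a cable in $U^*$.
Applying Theorem \ref{thm:Sch} to $K^*\subset U^*$, we find that $U$ is
irreducible, and so a solid torus.
By Theorem \ref{thm:Gabai}, $K^*$ is a core of $U^*$.
Thus $T$ is parallel to $\partial M$, and $M$ is hyperbolic by Thurston's
theorem.
\end{proof}

\begin{lemma}\label{lem:two}
In the situation of Section \ref{sec:surgery}, suppose that $W$ has finite
first homology and no incompressible torus.
Suppose that $d\ge 2$, that $Y$ is irreducible, and that $u_\pm\ne 1$.
When $d=2$, suppose also that $u_+u_-\ne 1$.
Then $K$ is hyperbolic.
\end{lemma}

\begin{proof}
The hypotheses exclude $W^*\cong\RP^3\#\RP^3$.
The word $w$ has length $4$.
It can be a proper power only if $t=t^{-1}$ and $u_+=u_-^{-1}$,
which we have excluded.
So (i) holds.

Both summands of $W^*$ are irreducible, so every sphere in $W^*$ separates.
An essential sphere meeting $K^*$ at most twice would give a non-trivial free
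decomposition of $\pi_1(W^*)$ in which $w$ has length at most $2$.
This contradicts Lemma \ref{lem:free}, and (ii) holds.
\end{proof}

\section{The lens spaces $L_{x,y}$}\label{sec:lens}

Let $T^2=\R^2/\Z^2$, and let $F$ be the complement of a small open round disc
about the origin.
The involution $\iota(z)=-z$ preserves $F$.
It also preserves the circles $a=\R/\Z\times\{1/2\}$ and
$b=\{1/2\}\times\R/\Z$, and reverses their orientations.

Consider the link $a\times\{1/3\}\cup b\times\{2/3\}$ in $F\times[0,1]$.
Orient its meridians $\mu_a$, $\mu_b$ so that
$$b\times\{1/2\}=b\times\{0\}+\mu_a,\qquad
a\times\{1\}=a\times\{1/2\}-\mu_b$$
in the homology of its exterior.
We denote the longitudes given by the level surfaces again by $a$ and $b$.
Let $V$ be the result of surgery along the slopes $a-x\mu_a$ and $b-y\mu_b$.
Put $F_-=F\times\{0\}$ and $F_+=F\times\{1\}$.
Then $H_1(V)$ is free on $\mu_a,\mu_b$, and the copies of $a,b$ in $F_\pm$ are
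\begin{equation}\label{eq:H1}
\begin{array}{ll}
a_-=x\mu_a, & b_-=-\mu_a+y\mu_b,\\
a_+=x\mu_a-\mu_b,\qquad & b_+=y\mu_b.
\end{array}
\end{equation}
The map $\iota\times{\rm id}$ is a strong inversion of the link,
so it extends to an involution of $V$.

We glue $F_+$ to $F_-$ in two ways:
$$X^+=V/\,(z,1)\sim(z,0),\qquad X^-=V/\,(z,1)\sim(\iota z,0).$$
On $\partial X^+$ the segments $\{z\}\times[0,1]$ close up to circles of a
slope $\beta^+$ at distance $1$ from $\partial F$.
On $\partial X^-$ they close up in pairs, to circles of a slope $\beta^-$ at
distance $2$ from $\partial F$.

Recall that $0$-surgery on the Borromean rings yields the $3$-torus,
with three coordinate circles as the dual link.
So the exterior of $a\times\{1/3\}\cup b\times\{2/3\}$ in $F\times S^1$ is the
exterior of the Borromean rings.
Their meridians are $\beta^+,a,b$ and their longitudes are
$\partial F,\mu_a,\mu_b$.
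Hence $X^+(\beta^+)=S^3$, and $X^+$ is the exterior of a genus one $2$-bridge
knot $J$, whose Seifert surface $F$ has two bands with $|x|$ and $|y|$ full
twists.

\begin{lemma}\label{lem:lens}
\noindent
\begin{enumerate}
\item
Let $p=|4xy-1|$.
A lens space of order $2p$ which is doubly covered by $L(p,2x)$ is $L_{x,y}$.
In particular $L_{x,y}\cong L_{y,x}$.
\item
$X^-(\beta^-)\cong L_{x,y}$.
Its double cover is the double cover of $S^3$ branched along $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The double cover of $L(2p,q)$ is $L(p,q)$.
If $q\equiv\pm(2x)^{\pm1}\pmod p$, then
$q\equiv\pm(p+2x)^{\pm1}\pmod{2p}$, since $p$ and $q$ are odd.
The last claim follows from $2x\cdot 2y\equiv 1\pmod p$.

(2) By (\ref{eq:H1}), the quotient of $H_1(V)$ by $a_++a_-$ and $b_++b_-$ has
order $p$.
Thus $J$ has determinant $p$, and its double branched cover is $L(p,2x)$.
The same quotient is the torsion subgroup of $H_1(X^-)$.
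As $\beta^-$ has intersection number $2$ with $F$,
the group $H_1(X^-(\beta^-))$ has order $2p$.

The double cover of $X^\pm$ dual to $F$ is a union of two copies of $V$.
The identity on the first copy and the involution on the second define a
homeomorphism between these two covers.
It takes a lift of $\beta^-$ to the preimage of $\beta^+$.
So $L(p,2x)$ is an unbranched double cover of $X^-(\beta^-)$.

It follows that $\pi_1(X^-(\beta^-))$ has order $2p$, and so is abelian.
It contains a cyclic subgroup of odd order $p$, and hence is cyclic.
Therefore $X^-(\beta^-)$ is a lens space, and (1) applies.
\end{proof}

For coprime $m,n$, we define $K_{m,n}\subset L_{x,y}=X^-(\beta^-)$ to be the
simple closed curve in $F_+$ of class $ma+nb$.
The curve $\partial F$ bounds a M\"obius band in the filled solid torus.
The union of this band with $F$ is a surface $S_{x,y}\cong N_3$ which contains
every $K_{m,n}$.

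\begin{remark}
Once-punctured tori in knot exteriors in lens spaces are studied in
\cite{Ba2}, where the families $L(6k-1,2k-1)$, $L(8k-2,4k+1)$ and
$L(9k-3,3k-2)$ appear.
We use no result of that paper, and $L_{x,y}$ need not belong to these
families.
An example is $L_{2,3}\cong L(46,19)$.
That it contains $N_3$ is confirmed by the recursion of \cite{BW} for the
least number of crosscaps, which gives $N(46,19)=N(8,3)+1=N(2,1)+2=3$.
\end{remark}

\section{Data of the summand $Y$}\label{sec:data}

Apply Section \ref{sec:surgery} to $K=K_{m,n}$.
Since $\iota K$ is isotopic to $K$ with the opposite orientation,
$X^+$ and $X^-$ give the same manifold $Y$.
It is obtained from $T^2\times[0,1]$ by performing the two surgeries and
filling both boundary tori along $ma+nb$.

Let $v_\pm\in\pi_1(Y)$ be the elements $u_\pm$ for $X^+$.
Since $\iota$ acts as $-1$ on $H_1(F)$, the elements for $X^-$ are
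\begin{equation}\label{eq:u}
u_+=v_+,\qquad u_-=v_-^{-1}.
\end{equation}
By (\ref{eq:H1}), the classes of $K_-$ and $K_+$ are $(mx-n)\mu_a+ny\mu_b$ and
$mx\mu_a+(ny-m)\mu_b$.
Hence
\begin{equation}\label{eq:order}
|H_1(Y)|=|xm^2-mn+yn^2|,
\end{equation}
where $0$ stands for infinite order.

\begin{lemma}\label{lem:data}
In each case of Theorem \ref{thm:main}, the manifold $Y$ is irreducible and as
stated there, and $v_\pm\ne 1$.
In case {\rm (2)} this remains true if $b-y\mu_b$ is replaced by any slope at
distance $|y|$ from $b$.
\end{lemma}

\begin{proof}
Split $Y$ along $T^2\times\{1/2\}$ into a lower part $Y_a$ and an upper part
$Y_b$.

(1) Level circles parallel to $a$ give $Y_a$ a Seifert fibration over the disc.
The two filled solid tori have indices $\Delta(a-x\mu_a,a)=|x|$ and
$\Delta(K,a)=|n|$.
In the same way $Y_b$ is fibered by circles parallel to $b$, with indices $|y|$
and $|m|$.
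Both parts are irreducible with incompressible boundary.
So $Y$ is irreducible and toroidal, and both fundamental groups inject.
The elements $v_\pm$ are conjugate to exceptional fibers, and hence are
non-trivial.

(2) As $|x|=1$, the surgery on $a$ leaves $T^2\times[0,1/2]$ a product,
in which $\mu_a=xa$.
So $Y_a$ is a solid torus with meridian $(m-xn)a+nb$ and core $v_-$.
The fibration of $Y_b$ extends over $Y_a$ with index $|m-xn|$.
Thus $Y$ fibers over $S^2$ with three exceptional fibers, and is irreducible.
Two of these fibers represent $v_\pm$, and they are non-trivial already in the
orbifold group of the base.
The slope on $b$ entered only through its distance from $b$.

(3) Now $Y_a$ and $Y_b$ are solid tori with cores $v_-$ and $v_+$.
By (\ref{eq:order}), $Y$ is a lens space of the stated order,
and each core generates its fundamental group.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

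\begin{proof}
Lemma \ref{lem:surgery}, with $d=2$, shows that the surgery on $K_{m,n}$ yields
$\RP^3\#Y$.
Suppose that we are in one of the three cases.
By Lemmas \ref{lem:two} and \ref{lem:data}, hyperbolicity follows once we know
that $u_+u_-\ne 1$.

Apply Lemma \ref{lem:surgery} to $X^+(\beta^+)=S^3$, where $d=1$.
It shows that $Y$ is an integral surgery on a knot in $S^3$ whose meridian
represents $v_+v_-^{-1}$.
This element normally generates the non-trivial group $\pi_1(Y)$.
By (\ref{eq:u}) it equals $u_+u_-$.
So $K_{m,n}$ is hyperbolic.

To find infinitely many knots, we may assume $|x|\le|y|$ by Lemma
\ref{lem:lens} (1).
For $n=2$ and large odd $m$, one of the three cases holds,
and the orders (\ref{eq:order}) tend to infinity.
A hyperbolic knot has only finitely many non-hyperbolic surgeries,
so infinitely many of these knots have distinct exteriors.

Finally let $x=1$ and $y=\pm1$, so that $J$ is the trefoil or the figure-eight
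knot.
Let $M^+$ and $M^-$ be the exteriors of the curve $K_{m,n}$ in $S^3$ and in
$L_{x,y}$.
For each of the two knots $J$, Baker \cite[Theorem 4.1 and its proof]{Ba1}
showed that the manifolds $M^+$ include hyperbolic ones of arbitrarily large
volume.
For these, $Y\not\cong S^3$ by \cite{GL}.
Also $m^2-mn\pm n^2\ne 0$.
So case (3) holds, and $M^-$ is hyperbolic.

Since $\iota K$ is isotopic to $K$ in $F$, the homeomorphism in the proof of
Lemma \ref{lem:lens} identifies a double cover $\widetilde M$ of $M^-$ with the
double cover of $M^+$ branched along $J$.
The simplicial volumes satisfy
$$2\|M^-\|=\|\widetilde M\|\ge 2\|M^+\|.$$
Hence ${\rm vol}(M^-)\ge{\rm vol}(M^+)$, and these volumes are unbounded.
\end{proof}

\begin{remark}
A summand with three exceptional fibers also occurs together with $L(3,1)$.
By \cite[Theorems 11.1 (1) and 1.2 (1)(b)]{GHS}, the $(-3)$-surgery on one
component of the Whitehead link $L([3,-3])$ turns the other into a torus knot
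with fiber slope $-3$.
So the $(-3,\,-3+1/k)$-surgery on this link is a lens space.
The Whitehead link arises from the Borromean rings by a $(\pm1)$-surgery.
Thus this lens space is $X^+(\beta)$, where $|x|=1$, the slope on $b$ is at
distance $|k|$ from $b$, and $d=3$.
Let $|k|,|m|,|m-xn|\ge 2$.
By Lemmas \ref{lem:surgery}, \ref{lem:two} and \ref{lem:data},
the curve $ma+nb$ is a hyperbolic knot with a surgery to $L(3,1)\#Y$,
where $Y$ has exceptional fibers of indices $|k|,|m|,|m-xn|$.
\end{remark}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

\begin{proof}[Proof of sufficiency]
Cutting $S_{x,y}$ along $K_{m,n}$ gives a projective plane with two holes.
After the surgery, two meridian discs cap it off.
\end{proof}

\begin{proof}[Proof of necessity]
A hyperbolic knot exterior contains no projective plane and no properly
embedded M\"obius band.
So the projective plane meets the exterior of $K$ in a surface $G$ with two
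boundary circles.
The surgered manifold is $\RP^3$ or is reducible.
In either case the surgery is integral, by the cyclic surgery theorem
\cite{CGLS} or by \cite[Corollary 1.4]{BZ}.
Hence $\partial G$ bounds an annulus in $N(K)$ with core $K$.
Its union with $G$ is a surface $S\cong N_3$ in $L$.
In particular $L$ has even order.

Take a one-sided curve $C$ in $G$.
Then $G-C$ is an open disc with two holes.
Orient both boundary circles of $G$ parallel to $K$.
The surface $S-C$ is orientable exactly when these circles run in opposite
senses in that disc.
Sliding $C$ across one hole reverses the sense of that circle.
So we can choose $C$ with $S-C$ orientable.
Then $K$ is a non-separating curve in the once-punctured torus
$F=S-{\rm int}\,N(C)$.

We claim that $S$ is incompressible.
Suppose that an essential curve $\gamma$ bounds a compressing disc.
Then $\gamma$ is two-sided in $S$.
The compression produces a projective plane, whose complement is a ball
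because $L$ is irreducible.
We show that $\partial F$ also bounds a compressing disc.

If $\gamma$ separates $S$, it cuts off a M\"obius band.
The other side is not a punctured Klein bottle, since a ball contains no Klein
bottle.
So $\gamma$ is isotopic to $\partial F$, by the uniqueness of $C$.
If $\gamma$ does not separate $S$, the preceding argument for $K$ applies to
$\gamma$, and the uniqueness of $C$ lets us isotope $\gamma$ into $F$.
Push a copy of $F$ towards the compressing disc, keeping its boundary fixed,
and compress it.
The result is a compressing disc for $S$ with boundary $\partial F$.

This disc and the M\"obius band $N(C)\cap S$ form a projective plane disjoint
from $K$.
So $K$ lies in a ball, a contradiction.
This proves the claim.

Take slopes $s_0,\dots,s_3$ as in Theorem \ref{thm:Rub},
and represent them by primitive vectors in the homology of the Heegaard torus.
They are congruent modulo $2$.
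After choosing signs we can write
$$s_0=s_2+2xs_1,\qquad s_3=s_1+2ys_2$$
with integers $x,y$.
The lattice spanned by $s_1$ and $s_2$ has index $2$ and contains both
meridians, so it defines the double cover of $L$.
It has the basis $s_0,s_1$, and $s_3=2ys_0+(1-4xy)s_1$.
Thus the double cover is $L(p,2y)\cong L(p,2x)$ with $p=|4xy-1|$.
We have $xy\ne 0$, since the incompressible surface in $\RP^3$ is a projective
plane.
By Lemma \ref{lem:lens} (1), $L\cong L_{x,y}$.

The surface $S_{x,y}$ is incompressible, as $L_{x,y}$ contains no projective
plane.
By Theorem \ref{thm:Rub} there is a homeomorphism $(L,S)\to(L_{x,y},S_{x,y})$.
By the uniqueness of $C$, we may assume that it matches the once-punctured
tori.
It then takes $K$ to some $K_{m,n}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sum}}\label{sec:sum}

\begin{proof}
Let $\zeta=\exp(2\pi i/e)$.
Let $F$ be the torus ${\mathbb C}/\Z[\zeta]$ with a small round disc about $0$
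removed, and set
$$X=F\times[0,1]/\,(z,1)\sim(\zeta z,0).$$
Then $X$ is Seifert fibered over the disc with two exceptional fibers.
Their indices are $(3,3)$, $(2,4)$ and $(2,3)$ for $e=3$, $4$ and $6$.
The torsion subgroup of $H_1(X)$ is $\Z[\zeta]/(\zeta-1)$, of order $\Phi_e(1)$.

Let $\alpha=\partial F$.
Let $\mu$ be the curve on $\partial X$ which follows a segment
$\{z\}\times[0,1]$ and returns along $1/e$ of $\partial F$.
Then $\mu,\alpha$ is a basis, and the regular fiber is $h=e\mu+\alpha$.
Put
$$\beta_k=\mu+kh=(ek+1)\mu+k\alpha.$$
Since $\Delta(\beta_k,h)=1$, the manifold $X(\beta_k)$ is a lens space of order
$\Phi_e(1)|ek+1|$.
The manifold $X(h)$ is a connected sum of two lens spaces.
For these two fillings, the summand $\Lambda$ of Lemma \ref{lem:surgery} is
$L(|ek+1|,k)$ and $L(e,1)$ respectively.

There is a ring homomorphism $\Z[\zeta]\to\Z/p$ with $\zeta\mapsto q$.
Its kernel is a principal ideal $(\kappa)$.
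The vector $\kappa$ is primitive, because the quotient is cyclic.
Let $K\subset F\times\{1\}$ be the curve of class $\kappa$.
Then $Y$ is the union of two solid tori with meridians $\kappa$ and
$\zeta\kappa$.
So $\pi_1(Y)=\Z[\zeta]/(\kappa)=\Z/p$.
The cores $u_\pm$ are generators, and in additive notation $u_-=\zeta u_+=qu_+$.
Hence $Y\cong L(p,q)$.

We have $d=2$ only for the slope $\beta_{-1}$ with $e=3$.
In that case $1+\zeta$ is a unit, so $u_++u_-\ne 0$.
Lemma \ref{lem:two} now gives (1) and (2).

For (3), take $e=4$, $k=1$, $p=10$ and $q=3$.
The surgery yields $L(5,1)\#L(10,3)$, and it remains to identify $X(\beta_1)$.
It has order $10$, and it is a union of two fibered solid tori of indices $2$
and $4$.
Choose a basis of their common boundary in which the fiber is $(0,1)$ and the
meridians are $(2,1)$ and $(4,f)$.
Then $|2f-4|=10$, so $f=7$ or $f=-3$.
We have
$$(4,f)=(4-f)(2,1)+(2f-4)(1,1),\qquad 4-f\equiv 7\pmod{10}.$$
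Thus $X(\beta_1)\cong L(10,7)\cong L(10,3)$.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

Put $(k_1,k_2,k_3)=(k,\,-k-1,\,j)$ and $n_i=2k_i+1$.
Thus $n_1=-n_2=2k+1$ and $n_3=2j+1$.

\vspace{2mm}
{\bf The Seifert fibered space}.

Let $\Pi$ be an oriented pair of pants, divided by three seams into hexagons
$H$ and $H'$.
Parametrize each boundary circle $\partial_i\Pi$ positively by
$\theta\in\R/2\Z$, so that it meets $H$ in $[0,1]$.
Number the circles and the seams modulo $3$, so that the points $\theta=1$ and
$\theta=0$ of $\partial_i\Pi$ lie on the $i$-th and the $(i+1)$-st seam.

Let $V=\Pi\times[0,1]$.
On the annulus $A_i=\partial_i\Pi\times[0,1]$ we use the coordinates $(\psi,r)$,
where $r\in[0,1]$ and $\psi=\theta-n_ir\in\R/2\Z$.
Define an involution $\sigma$ of $\partial V$ which exchanges $(z,0)$ and
$(z,1)$ for $z\in\Pi$, and which acts on each $A_i$ by
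$$\sigma(\psi,r)=(\psi+1,\,1-r).$$
The two rules agree on $\partial A_i$ because $n_i$ is odd.
The involution is free and reverses orientation.
So $W=V/\sigma$ is a closed orientable $3$-manifold,
and it contains the one-sided surface $S=\partial V/\sigma\cong N_3$.

Each $A_i/\sigma$ is a M\"obius band, and its regular neighbourhood in $W$ is a
solid torus.
The rest of $W$ is the product of a pair of pants and a circle.
The coordinate $\psi$ changes by $1$ along the core $c_i$ of the band,
by $2$ along $\partial_i\Pi$, and by $-n_i$ along $\{z\}\times[0,1]$.
Hence $W$ is Seifert fibered over $S^2$ with exceptional fibers $c_i$ of index
$|n_i|$.
The group $H_1(W)$ is presented by
$$n_1c_1=n_2c_2=n_3c_3,\qquad 2(c_1+c_2+c_3)=0,$$
and has order $2|n_1n_2+n_2n_3+n_3n_1|=2(2k+1)^2$.
Having three exceptional fibers and finite first homology,
$W$ contains no incompressible torus.

\vspace{2mm}
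{\bf The knot}.

Let $F_+\subset\partial V$ be the union of $H\times\{0\}$, $H'\times\{1\}$ and
the three strips $0\le\psi\le 1$.
In the orientation of $\partial V$, the strips have the same cyclic order
around the two hexagons.
So $F_+$ is a once-punctured torus.
The closure of its complement is $F_-=\sigma(F_+)$.
The image $C$ of $\partial F_+$ is a one-sided curve in $S$.
Let $X$ be the exterior of $C$ in $W$, and $F=S\cap X$.
We are in the situation of Section \ref{sec:surgery} with $d=2$,
and cutting $X$ along $F$ returns $V$ and $F_\pm$.

Let $e_i^+$ and $e_i^-$ be the arcs $\psi=1/2$ and $\psi=3/2$ in $A_i$,
oriented from $r=0$ to $r=1$ and extended to the centers of the hexagons.
The loops
$$a^\pm=e_1^\pm(e_3^\pm)^{-1},\qquad b^\pm=e_2^\pm(e_3^\pm)^{-1}$$
form a free basis of $\pi_1(F_\pm)$.
Define $K$ by taking for $K_+$ the simple closed curve which represents the
primitive element $a^+b^+$.

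The map $\sigma$ takes $e_i^+$ to the reverse of $e_i^-$.
In homology it sends $a^+,b^+$ to $-a^-,-b^-$.
So $K_-$ represents $a^-b^-$ up to orientation, and we can take $u_+=a^+$ and
$u_-=(a^-)^{-1}$.
In Appendix A we calculate that
\begin{equation}\label{eq:G}
G=\pi_1(Y)=\langle s\mid s^2\rangle*\langle y\mid y^{2j+1}\rangle,\qquad
a^+=(sy)^ky,\qquad a^-=(sy)^ks.
\end{equation}
By Kneser's conjecture and geometrization, $Y\cong\RP^3\#L$ with $L$ a lens
space of order $2j+1$.
Lemma \ref{lem:surgery} gives $W^*\cong\RP^3\#\RP^3\#L$, and
$$w=t\,a^+\,t\,a^-\ \in\ \langle t\mid t^2\rangle*G.$$

\vspace{2mm}
{\bf Hyperbolicity of the knot}.

We verify the conditions of Lemma \ref{lem:hyp}.
Recall that $k\ge 2$ and $y^2\ne 1$.
In $G$, the elements $a^+$, $a^-$ and $a^+a^-$ are conjugate to
$$(sy)^ky,\qquad (sy)^{k-1}y,\qquad (sy)^{k-1}y\,(sy)^ky.$$
Their lengths are $2k$, $2k-2$ and $4k-2$.
In particular $a^+$ and $a^-$ are distinct and have infinite order.
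So $w$ is neither trivial nor a proper power, which is (i).

Suppose that an essential sphere meets $K^*$ at most twice.
It is separating, and gives a non-trivial decomposition $\pi_1(W^*)=A*B$.
After conjugating the decomposition, we have $w=gg'$ with $g\in A$ and
$g'\in B$.
By Kurosh's theorem, we may assume that $A$ is conjugate to one of
$\langle t\rangle$, $\langle s\rangle$, $\langle y\rangle$,
and that $B$ is a free product of conjugates of the other two.

Assume first that $A$ is conjugate to $\langle s\rangle$ or $\langle y\rangle$.
Killing $t$ gives a non-trivial free decomposition of $G$ in which $a^+a^-$ has
length at most $2$.
This contradicts Lemma \ref{lem:free}, since $4k-2\ge 6$.

Assume next that $A$ is conjugate to $\langle t\rangle$.
The kernel of the projection $\pi_1(W^*)\to\langle t\rangle$ is $G*tGt$.
It contains $w$ and $B$, and meets $A$ trivially.
So $g=1$ and $w\in B$.
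The group $B$ is generated by two elements of finite order.
In $G*tGt$ the first of them is conjugate into one factor,
and hence is killed by the retraction onto the other factor.
This retraction maps $B$ onto a finite group.
But it maps $w$ to $a^-$ or to $ta^+t$, which have infinite order.

Both cases are impossible, so (ii) holds and $K$ is hyperbolic.
This completes the proof of Theorem \ref{thm:three}.
\qed

\appendix

\section{Calculation for $\pi_1(Y)$}

We prove (\ref{eq:G}).
The words (\ref{eq:words}) below are of the kind used for Seifert surfaces of
pretzel knots by R. Crowell and H. Trotter \cite{CT}.

Identify $\pi_1(V)$ with $\pi_1(\Pi)$ by the projection.
Let $p_i$ be the path from the center of $H$ to the center of $H'$ across the
$i$-th seam.
The loop $x_i=p_ip_{i+1}^{-1}$ goes once positively around $\partial_i\Pi$, and
$$\pi_1(V)=\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle.$$
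Along $e_i^\pm$ the coordinate $\theta$ increases by $2k_i+1$,
starting from $1/2$ for $e_i^+$ and from $3/2$ for $e_i^-$.
Therefore
$$e_i^+=x_i^{k_i}p_i,\qquad e_i^-=p_{i+1}^{-1}x_i^{k_i}.$$

The first seam in $\Pi\times\{0\}$ is a part of $\partial F_+=\partial F_-$,
and we put the base point on it.
This amounts to replacing each loop $c$ in $F_-$ by $p_1cp_1^{-1}$.
Write $z=x_3=p_3p_1^{-1}$.
We obtain
\begin{equation}\label{eq:words}
\begin{array}{ll}
a^+=x_1^kz^{-j-1}, & b^+=x_2^{-k}z^{-j},\\
a^-=x_1^{k+1}z^{-j},\qquad & b^-=z^{-1}x_2^{-k-1}z^{-j}.
\end{array}
\end{equation}
The group $\pi_1(Y)$ is the quotient of $\pi_1(V)$ by $a^+b^+$ and $a^-b^-$.
These two relations read
$$x_1^kz^{-j-1}x_2^{-k}=z^j\quad\cdots{\rm (i)},\qquad
x_1^{k+1}z^{-j-1}x_2^{-k-1}=z^j\quad\cdots{\rm (ii)}.$$
Given (i), the relation (ii) is equivalent to
$$x_1z^jx_2^{-1}=z^j\quad\cdots{\rm (iii)}.$$
Given (iii), we have $x_1^{-k}z^jx_2^k=z^j$, so (i) is equivalent to
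$z^{2j+1}=1$.

Use (iii) to eliminate $x_2=z^{-j}x_1z^j$.
The relation $x_1x_2z=1$ becomes $x_1z^{-j}x_1z^{j+1}=1$,
that is, $(x_1z^{-j})^2=1$.
Put $s=x_1z^{-j}$ and $y=z^j$.
Since $j$ is coprime to $2j+1$, the element $y$ generates $\langle z\rangle$,
and
$$\pi_1(Y)=\langle s\mid s^2\rangle*\langle y\mid y^{2j+1}\rangle.$$
Finally $x_1=sy$ and $z^{-j-1}=y$.
So (\ref{eq:words}) gives $a^+=(sy)^ky$ and $a^-=(sy)^{k+1}y^{-1}=(sy)^ks$.

\end{document}
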